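\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\p}[1]{{\mathbb P^{#1}}}
\newcommand{\calo}{\mathcal O}
\newcommand{\calm}{\mathcal M}
\newcommand{\calb}{\mathcal B}
\newcommand{\cald}{\mathcal D}
\newcommand{\cale}{\mathcal E}
\newcommand{\calk}{\mathcal K}
\newcommand{\calr}{\mathcal R}
\newcommand{\calv}{\mathcal V}
\newcommand{\caly}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dd}{{\vee\vee}}
\newcommand{\inext}{{\mathcal E}{\it xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
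\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Stable cohomology of moduli spaces of rank 2 sheaves on $\mathbb P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a theorem of Atiyah--Jones type for the Gieseker--Maruyama moduli schemes of rank 2 sheaves of odd determinant on $\p3$. As $c_2\to\infty$ and $c_3/c_2\to-\infty$, each Betti number is eventually constant, and the limit of the rational cohomology is a polynomial ring on tautological classes. We also prove that, in a range of degrees growing with $n$, the moduli scheme $\calm(n)$ of sheaves with Chern classes $(0,n,0)$ has the same cohomology as its locus of non locally free sheaves.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\calm(c_1;c_2;c_3)$ is the Gieseker--Maruyama scheme of rank 2 semistable sheaves on the complex projective space $\p3$ with the indicated Chern classes. As in \cite{JMT}, we put $\calm(n):=\calm(0;n;0)$ and write $\calb(n)\subset\calm(n)$ for the locus of stable vector bundles. Cohomology has rational coefficients.

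These schemes get more complicated as $c_2$ grows. Ein \cite{Ein} proved that the number of components of $\calb(n)$ is unbounded. Jardim, Markushevich and Tikhomirov \cite{JMT} found two unbounded series of components of $\calm(n)$ containing no vector bundle, and asked how the components fit together. Similar series exist for odd determinant \cite{AJT}. Results about a whole moduli scheme have concerned small $c_2$ \cite{JMT,AJT,ABJR}, the largest values of $c_3$ \cite{Sch,AJO}, or Euler characteristics \cite{GK}.

On a surface, the topology of the moduli space is expected to stabilize as $c_2\to\infty$. This is the subject of the Atiyah--Jones conjecture \cite{BHMM} and of the conjecture of Coskun and Woolf \cite{CW}. In that setting the moduli space becomes irreducible and generically smooth. Our main result is that stabilization also takes place on $\p3$.

Let $\cale$ be a universal sheaf on $\calm(-1;n;c)\times\p3$, let $\mathbf h$ be the hyperplane class, and write $c_1(\cale)=\xi-\mathbf h$. For $j\ge2$, $0\le a\le3$ and $j+a>3$, set
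$$\kappa_{j,a}:=\int_{\p3}\bigl(\ch(\cale)e^{-\xi/2}\bigr)_j\,\mathbf h^a\ \in\ H^{2(j+a-3)}(\calm(-1;n;c)).$$
Let $\mathbf A$ be the graded polynomial ring on the symbols $\kappa_{j,a}$, and let $\mathbf A_0$ be the subring generated by those with $j\ge3$.

\begin{theorem}\label{main}
For every $k$ there is $K$ such that, if $n\ge K$, $c\le-Kn$ and $c\equiv n \bmod 2$, then $\mathbf A\to H^*(\calm(-1;n;c))$ is bijective in degrees $<k$. In these degrees the Poincar\'e polynomial therefore agrees with
$$(1-t^2)\prod_{i\ge1}(1-t^{2i})^{-4}=1+3t^2+10t^4+26t^6+65t^8+\cdots.$$
\end{theorem}

Some condition on $c$ is needed, since $\calm(-1;n;n^2)$ is a Grassmann bundle over $\p3$ for $n\ge2$ \cite{Sch}. We do not claim that ours is optimal, and we do not compute the stable cohomology for even determinant. For $\calm(n)$ we prove that the vector bundles can be discarded.

\begin{theorem}\label{bundles}
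For fixed $j$ and all large $n$ one has $H^j_c(\calb(n))=0$, and the restriction $H^j(\calm(n))\to H^j(\calm(n)\setminus\calb(n))$ is an isomorphism.
\end{theorem}

We study a sheaf $E$ through its double dual. Sections \ref{0d} and \ref{1d} compute the cohomology of the locus where $E^\dd$ and the 1-cycle of $E^\dd/E$ are fixed. The main difficulty is to show that reflexive sheaves with large $c_2$ contribute nothing in low degrees. This is done in Sections \ref{plane} and \ref{refl}, the key step being Theorem \ref{sections}. Section \ref{final} completes the proof of Theorem \ref{main}.

Several ideas are borrowed. Lemma \ref{cut} is modelled on the depth arguments of \cite[XIV]{SGA2} and \cite{Ly}. The description of framed sheaves on $\p3$ by families of ADHM data is familiar for instantons, see \cite{HL}. The removal of obstructions in Section \ref{plane} was suggested by \cite{Pa} and \cite{Dr}, and Lemma \ref{acyclic} is a form of the contractibility of spaces of rational maps \cite{Ga}. Stabilization for Quot schemes of points as the ambient dimension grows is studied in \cite{AGMMR}. A stronger form of Corollary \ref{chow} is asserted in \cite{Hu}; we do not use it.

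\section{Negligible spaces}\label{prelim}

Varieties may be reducible. A \emph{space} is a locally closed constructible subset of the quotient of a projective variety by a Zariski closed equivalence relation, with the classical topology. Maps of spaces are continuous and have constructible graph. The sheaves $R^j\pi_!\Q$ are then constructible, by cohomological descent. An \emph{arc} in a space is a germ of a smooth algebraic curve mapping to its preimage in the projective variety; we make finite base changes of arcs without mention. The Zariski and classical closures of a constructible set agree, so closedness, continuity and local constancy of a constructible sheaf can be tested on arcs.

A space $U$ is \emph{$k$-negligible} if $H^j_c(U)=0$ for $j<k$. We say that $U$ is \emph{negligible for $n$ large} if it is $k$-negligible for $n\ge n_0$, where $n_0$ depends only on $k$ and on quantities that have been declared bounded. We use the following facts freely.

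\begin{itemize}
\item[(N1)] A space with a finite stratification into $k$-negligible pieces is $k$-negligible. Removing a $(k+1)$-negligible open set does not change $H^j_c$ for $j<k$.
\item[(N2)] If all fibres of a map are $k$-negligible, so is its source. The product of a $k$-negligible and a $k'$-negligible space is $(k+k')$-negligible.
\item[(N3)] An affine variety that is locally cut out by $q$ equations in a smooth variety of dimension $k+q$ is $k$-negligible (Artin vanishing). So is a variety on which a unipotent group acts with all orbits of dimension $\ge k$.
\item[(N4)] Call $\pi:U\to B$ a \emph{fibration} if the sheaves $R^j\pi_!\Q$ are constant and the fibres are nonempty, of bounded dimension. Then $U$ is negligible if and only if $B$ is. For the ``only if'' part, use the lowest nonzero term of the Leray spectral sequence.
\item[(N5)] Consider collections of spaces $U_\alpha$, $R_\alpha$, $C_\gamma$, each index having a size in $\mathbb N$. Suppose that $R_\alpha$ is open in $U_\alpha$, with complement stratified by products $R_\beta\times C_\gamma$ such that $|\beta|+|\gamma|\ge|\alpha|$. If the $U_\alpha$ and the $C_\gamma$ are negligible for large size, so are the $R_\alpha$. Indeed, by induction on $k$ the complement is $k$-negligible for large $|\alpha|$, and then $R_\alpha$ is $(k+1)$-negligible.
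\item[(N6)] Removing from a vector bundle or projective bundle a closed subvariety of codimension $>k$ in every fibre does not change $H^j$ for $j<k$.
\end{itemize}

To \emph{fix} an invariant means to stratify so that it becomes a map of spaces, and then to pass to a fibre by (N1) and (N2). This applies to orbits of algebraic groups, by Rosenlicht's theorem, and hence to isomorphism classes in bounded flat families.

Let $\mathsf K$ be a bounded constructible complex on a complex space $X$, with Verdier dual $\mathbb D\mathsf K$. We say that $\mathsf K$ satisfies $(P_{m,i})$ if every component $S$ of the support of every $\mathcal H^{-j}(\mathbb D\mathsf K)$ obeys
$$j\ge\min(m+\dim S,\ i+2\dim S).$$

\begin{lemma}\label{cut}
A constructible sheaf satisfies $(P_{m,0})$ for all $m$, and finite direct images preserve $(P_{m,i})$. Suppose that $\mathsf K$ satisfies $(P_{m,i})$, and let $Z$ be the zero set of $q$ holomorphic functions.
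\begin{itemize}
\item[(a)] $\mathsf K|_Z$ satisfies $(P_{m-q,i})$.
\item[(b)] If $\mathsf K|_Z=0$, then $\mathcal H^{-j}(\mathbb D\mathsf K)|_Z=0$ for $j<\min(m-q+1,i+1)$.
\item[(c)] If $X$ is affine and $\mathsf K$ is algebraically constructible, then $H^j_c(X,\mathsf K)=0$ for $j<\min(m,i)$.
\end{itemize}
\end{lemma}

\begin{proof}
The local cohomology of a sheaf on a normal slice lies in nonnegative degrees, and finite direct image is exact and commutes with duality. This gives the first sentence.

Let $\iota$ and $\jmath$ be the inclusions of the zero set of one function and of its complement. If a constructible sheaf has support of dimension $\delta$, then its image under $R^b\jmath_*\jmath^*$ has support of dimension $\le\delta-b$, by Artin vanishing \cite[\S10.3]{KS}. The part of this support inside the zero set also has dimension $\le\delta-1$. Hence the last term of the triangle
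$$\mathbb D(\iota^*\mathsf K)\to\iota^*\mathbb D\mathsf K\to\iota^*R\jmath_*\jmath^*\mathbb D\mathsf K$$
obeys the inequalities of $(P_{m,i+1})$. Now (a) and (b) follow by induction on $q$. For (c), use that a constructible sheaf on an affine variety has no cohomology above the dimension of its support.
\end{proof}

\section{Sheaves with 0-dimensional singularities}\label{0d}

In this section $N$ is a rank 2 torsion free sheaf on $\p3$ of homological dimension $\le1$, and $|T|$ denotes length. The scheme $\Quot^m(N)$ parametrizes subsheaves $E\subset N$ with quotient $T$ of length $m$. The classes $\kappa_{j,a}$ are defined on all Quot schemes by means of the universal subsheaf.

For a sheaf $T'$ of finite length, let $\calk^m(N,T')$ be the variety of pairs formed by $E\in\Quot^m(N)$ and an element of $\Hom(E,T')$. By pushout, such a pair is the same as a sheaf $\widetilde T\supset T'$ with a map $\varphi:N\to\widetilde T$ that is surjective onto $T=\widetilde T/T'$.

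\begin{lemma}\label{lumps}
Let $L\subset\A^3$ be the line with ideal $I=(y,z)$, and let $T'$ be supported on $L$. Consider a locally closed subset of $\calk^m(N,T')$ on which $T$ is supported on $L$ and $|IT|+|T'|=a$. If it is defined by conditions on the support of $T$ and on the isomorphism class of $T$ as a $\CC[y,z]$-module, then it is $2a$-negligible.
\end{lemma}

\begin{proof}
Fix the quotient $N\to T_0=T/IT$, and choose $e_1,\dots,e_p\in N$ lifting a basis of $T_0$. Let $B$ be $\CC[y,z]$ modulo a high power of $I$, and put $J=I\widetilde T+T'$, so that $|J|=a$. The $e_i$ present $\widetilde T$ as a quotient of the $B$-module $B^p\oplus T'$. Fix the orbit of this quotient under the unipotent group of automorphisms that are trivial on $T'$ and modulo $IB^p\oplus T'$. The orbit is an affine space of dimension $pa-u$, where $u=\dim\Hom_B(T,J)$.

Present $N$ on $\A^3$ by $s+2$ generators and $s$ relations. The action of the third coordinate $x$ on $\widetilde T$ is prescribed on $T'$ and on $T_0$, so it varies in an affine bundle of rank $u$ over the orbit. The images of the generators vary in an affine bundle of rank $(s+2)a$. We must impose the $s$ relations, and the $p$ conditions that $\varphi(e_i)$ be the $i$-th generator. Each of these is an equation with values in $J$. We have $(p+s)a$ equations in a smooth affine variety of dimension $(p+s+2)a$, and (N3) applies.
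\end{proof}

\begin{lemma}\label{away}
If $\Sigma\subset\p3$ is finite and nonempty, then $\Quot^m(N|_{\p3\setminus\Sigma})$ is $m/2$-negligible.
\end{lemma}

\begin{proof}
Project from a point of $\Sigma$ and fix the image of the cycle of $T$. By (N2) it suffices to treat quotients supported on $L^\circ=L\setminus\Sigma$, for one line $L$ meeting $\Sigma$. Fix $a=|IT|$. By Lemma \ref{lumps} it is enough to show that this locus is also $(m-2a)$-negligible.

Fix $N'=E\cap IN$. The submodule $N_1\subset N/N'$ killed by $I$ has colength $\le2a$. Now $E/N'$ ranges over the $\calo(L^\circ)$-submodules $E_1\subset N_1$ of a given colength $m'\ge m-2a$ that meet $IN/N'$ trivially. Write $N_1=\tau\oplus N_2$, with $\tau$ torsion and $N_2\ne0$ free, and fix $E_1\cap\tau$. The remaining choices form a vector bundle of rank $\ge m'-j$ over $\Quot^j(N_2)$, for some $j$. By the Hermite normal form, $\Quot^j(N_2)$ is stratified by affine bundles over products of symmetric powers of $L^\circ$. These products are smooth, affine and of dimension $j$.
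\end{proof}

\begin{lemma}\label{cone}
For $T'\ne0$, the variety $\calk^m(N,T')$ is negligible for $m+|T'|$ large, with a bound depending on $N$. The bound is independent of $N$ if $T'$ is supported at one point where $N$ is locally free.
\end{lemma}

\begin{proof}
Stratify by the lengths of $T$ at the points of the support of $T'$. By (N2) and the two previous lemmas, we may assume that $|T'|<k$ and that $T$ and $T'$ are supported at a single point. Let $(\calo,\fm)$ be the local ring at that point. Let $\mu$ be a minimal presentation matrix of $N$, and let $\mathfrak f$ be the ideal of its maximal minors. For general coordinates we have $\fm^c\subset\mathfrak f+(z)$, with $c$ independent of the point, and $c=0$ if $N$ is free there.

The locus $|zT|\ge k$ is $k$-negligible by Lemma \ref{lumps}. In its complement, so is the locus where $E$ needs at least $k$ generators, because there $\dim\Hom(E,T')\ge k$. Call the remaining locus $U$.

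Assume $k\ge2$ and work modulo a high power of $\fm$. The automorphisms of the pair $(\calo,N)$ that fix $z$ and are trivial on $\calo/\fm^k$ and on $N/\fm N$ form a unipotent group acting on $U$. By (N3) it suffices to bound $m$ when some orbit has dimension $<k$.

For $f\in\mathfrak f$ and $\partial\in\{\partial_x,\partial_y\}$, Cramer's rule gives $f\partial\mu=A\mu$ for some matrix $A$. So $f\partial$ lifts to $N$, and the vector fields in $\fm^k\mathfrak f\partial$ lift to the Lie algebra of our group. Let $\fa\subset\calo/(z)$ be the zeroth Fitting ideal of $T/zT$. The image of these vector fields in $\Hom(\fa,\calo/(z,\fa))$ is a module of length $<k$. Hence
\begin{equation}\label{deriv}
\fm^{b}\,\partial\fa\subset\fa,\qquad b=2k+c.
\end{equation}
The ideal $\fa$ has a bounded number of generators. Since there are two variables, the quotient by $\fa$ has bounded socle, so $(\fa:\fm^b)/\fa$ has bounded length. If $\fa$ has order $o$, then $(\fa+\partial_x\fa)/\fa$ has length $\ge o$, as one sees by differentiating initial monomials. Thus $o$ is bounded. The ideal $\fa:\fm^b$ again satisfies (\ref{deriv}), by the Leibniz rule, and it has smaller order. By induction $\fm^{bo}\subset\fa$. This bounds $|T/zT|$, and hence $m$.
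\end{proof}

\begin{proposition}\label{points}
There is $m_0(k)$, independent of $N$, such that the map $\mathbf A_0\to H^*(\Quot^m(N))$ is bijective in degrees $<k$ for $m\ge m_0(k)$.
\end{proposition}

\begin{proof}
All cohomology below is taken in degrees $<k$. For any coherent sheaf $N'$, consider the complement of $\Quot^m(N)$ in $\Quot^m(N\oplus N')$. Fixing the image $T'\neq0$ of $N'$ yields $\calk^{m-|T'|}(N,T')$. So the two Quot schemes have the same cohomology whenever Lemma \ref{cone} applies.

First fix $N$, let $m$ be large, and take $N'=\calo^{\oplus mR}$ with $R\gg m$. The quotients of $N\oplus N'$ of length $j$ supported at a given point have the cohomology of $BGL_j$. This follows from (N6), since the space of nilpotent commuting triples on $\CC^j$ together with a map $N\to\CC^j$ is equivariantly contractible. Taking direct sums gives a map
$$(\p3\times\p{R-1})^m\to\Quot^m(N\oplus N')$$
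over $\Sym^m\p3$. On each fibre, hence globally, it identifies the cohomology of the target with the $S_m$-invariant cohomology of the source. The invariants are freely generated by the power sums of the nonconstant monomials in $H^*(\p3\times\p\infty)$. By Riemann--Roch, the $\kappa_{j,a}$ with $j\ge3$ are related to these power sums by an invertible triangular matrix. This proves the proposition with a bound depending on $N$.

For uniformity, choose a point $p$ where $N$ is free. Let $N'_R=(\calo/\fm_p^M)^{\oplus R}$ with $M,R\gg m$. Lemma \ref{cone} now applies with a uniform bound. Adding $\calo_p$ defines a map $\Quot^m(N\oplus N'_R)\to\Quot^{m+1}(N\oplus N'_{R+1})$. It preserves the classes $\kappa_{j,a}$ and the length $i$ of the quotient away from $p$. Strata with $i$ large are negligible by Lemma \ref{away}. On the other strata, the map acts on cohomology like the product of an identity with $BGL_{m-i}\to BGL_{m-i+1}$. Hence the cohomology is independent of $m$ beyond a uniform bound.
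\end{proof}

\section{Sheaves with 1-dimensional singularities}\label{1d}

Let $F\ne0$ be a reflexive sheaf on a smooth projective threefold and let $Z$ be an effective 1-cycle. Write $\Quot(F,Z,\chi)$ for the projective variety of subsheaves $E\subset F$ such that $F/E$ has dimension $\le1$, cycle $Z$ and Euler characteristic $\chi$. Agreeing outside a finite set is a closed equivalence relation on it. The quotient $\cald_\chi$ consists of the subsheaves whose quotient is pure (or zero) and has Euler characteristic $\le\chi$. Put $\cald(F,Z):=\bigcup_\chi\cald_\chi$. The limit of an arc in this set is computed by taking the flat limit at the generic points of $Z$.

Call a nonempty increasing union of compact spaces \emph{acyclic} if the inverse system of their reduced cohomology groups is pro-zero in each degree.

\begin{lemma}\label{vietoris}
Suppose that $\pi:\bigcup_eU_e\to B$ is proper on each $U_e$ and has acyclic fibres. Then $H^j_c(B)\to\{H^j_c(U_e)\}_e$ is a pro-isomorphism.
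\end{lemma}

\begin{proof}
The cohomology sheaves of the cones of $\Q\to R(\pi|_{U_e})_*\Q$ form inverse systems of constructible sheaves with pro-zero stalks. Over $\CC$, a decreasing sequence of constructible sets with empty intersection is eventually empty. So these systems are pro-zero.
\end{proof}

\begin{lemma}\label{acyclic}
$\cald(F,Z)$ is acyclic.
\end{lemma}

\begin{proof}
Write $Z=C_1+\dots+C_s$ with $C_i$ integral. Consider chains $E_s\subset\dots\subset E_0=F$ with $E_i\in\cald(F,C_1+\dots+C_i)$. Forgetting one term at a time, starting from either end, gives towers of maps from the set of chains to a point and to $\cald(F,Z)$. Each fibre is the set of points of a projective space over some field $\CC(C_i)$, filtered by height. By Lemma \ref{vietoris} it suffices to show that such a set is acyclic.

Let $t$ be a nonconstant function on $C_i$. The points $(f_0:\dots:f_a)$ of bounded height avoid the hyperplane $\sum t^{Mj}f_j=0$ when $M\gg0$, as one sees by comparing orders at a zero of $t$. They therefore lie in an affine chart. Multiplication by complex scalars contracts them within a set of larger bounded height.
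\end{proof}

From now on in this section, $F$ is a rank 2 reflexive sheaf on $\p3$ with $c_1(F)=-1$, and $d=\deg Z$.

\begin{lemma}\label{few}
For bounded $m$, the locus in $\Quot(F,Z,\chi)$ where the maximal 0-dimensional subsheaf of $F/E$ has length $m$ is negligible for $\chi/(d+1)$ large.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{hom}
\dim\Hom(E',B)\ge2\chi(B)
\end{equation}
if $F/E'$ is pure of dimension 1 or zero and $B$ is semistable of dimension 1. Here the slope of $B$ is $\chi(B)/\deg B$. Let $E^*/E'$ be the part of the Harder--Narasimhan filtration of $F/E'$ with slopes greater than that of $B$. Then $\Hom(E^*,B)$ injects into $\Hom(E',B)$. Both $\Hom(B,(F/E^*)(-4))$ and $\Ext^1(B,F(-4))$ vanish, so $\Ext^2(E^*,B)=0$ by Serre duality. Therefore $\dim\Hom(E^*,B)\ge\chi(E^*,B)=2\chi(B)+\deg B$.

The locus in the lemma is empty if $d=0$. Otherwise define $E\subset E''\subset E'$ as follows: $E''/E$ is the 0-dimensional part of $F/E$, and $A=E'/E''$ is the maximal destabilizing subsheaf of $F/E''$. The slope of $A$ is large. Fix $E'$, the isomorphism class of $A$, and the 0-cycle of $E''/E$. Choose a form $g$ of degree $m+1$ that is a nonzerodivisor on $A$ and kills every sheaf with this 0-cycle. Finally, fix the $\Aut(A)$-orbit of the surjection $\psi:E'\to A$ modulo $g\Hom(E',A(-m-1))$.

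The stabilizer of such a coset $\mathbb E$ is trivial, because $\Hom(A,A(-m-1))=0$. The sheaf $E''/gE''=\ker(E'/gE'\to A/gA)$ does not depend on $\psi\in\mathbb E$. So our fibre is the product of a fixed variety with the set of surjections in the affine space $\mathbb E$.

The set of non-surjective $\psi$ is properly covered by the pairs $(\psi,\lambda)$, where $\lambda$ is a quotient of $A$ of length one and $\lambda\psi=0$. For $0\le p\le k$, fixing $p$ such quotients confines $\psi$ to an affine subspace of $\mathbb E$. This subspace is empty or has dimension at least $\dim\Hom(E',A(-m-1-k))$, which is large by (\ref{hom}). By cohomological descent, the non-surjective locus is $k$-negligible. So is $\mathbb E$, and hence so is their difference.
\end{proof}

\begin{proposition}\label{fibre}
For $\chi/(d+1)$ large, the map $\mathbf A_0\to H^*(\Quot(F,Z,\chi))$ is bijective in degrees $<k$. The bound depends only on $k$.
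\end{proposition}

\begin{proof}
By Lemma \ref{few} we may discard the open set where the 0-dimensional part of $F/E$ has length $<m_0(k)$. The rest maps properly to $\cald_{\chi-m_0}$. The fibres are schemes $\Quot^m(N)$, with $m\ge m_0$ and $N$ of homological dimension $\le1$. By Proposition \ref{points} and Leray--Hirsch, the cohomology is $H^*(\cald_{\chi-m_0})\otimes\mathbf A_0$ in degrees $<k$. By Lemma \ref{few} with $m=0$, the cohomology of $\cald_{\chi'}$ in these degrees is the same for all $\chi'\ge\chi-m_0$. By Lemma \ref{acyclic} it is that of a point.
\end{proof}

\section{Sheaves with a given restriction to a plane}\label{plane}

Fix a plane $H=\{h=0\}$ and a line $\ell\subset H$. Let $\widetilde{\mathbb P}$ be the blow-up of $\ell$, with exceptional divisor $D=\ell\times\p1$. Let $t:\widetilde{\mathbb P}\to\p1$ be the pencil of planes through $\ell$, with $H=t^{-1}(\infty)$.

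For $r\in\{1,2\}$, let $Y$ be the moduli space of rank $r$ torsion free sheaves on $\p2$ with $c_2=n$, framed along a line. We recall some facts from \cite{Na,NY}. The variety $Y$ is smooth and symplectic of dimension $q=2rn$. It is projective and birational over $Y_0=\operatorname{Spec}\Gamma(\calo_Y)$, and the image of a sheaf $G$ in $Y_0$ records exactly $G^\dd$ and the cycle of $G^\dd/G$.

In terms of ADHM data $(B_1,B_2,i,j)$, put $P_a=\det(B_a-x_a)$ for $a=1,2$. The vectors $(\pm\operatorname{adj}(B_a-x_a)iw,\,P_aw)$, for $w\in\CC^r$, define sections of the universal sheaf over $Y\times\A^2$, and these trivialize it where $P_a\ne0$. It follows that, outside $\Lambda=\{P_1=P_2=0\}$, the universal sheaf descends to a vector bundle on $Y_0\times\p2$. The set $\Lambda\subset Y_0\times\A^2$ is finite over $Y_0$.

Let $W$ be a rank $r$ bundle on $\p1$. The $W$-framed sheaves on the planes of the pencil form fibre bundles $\caly\to\caly_0\to\p1$. The relative symplectic form takes values in $\calo(2)$, so $T_{\caly/\p1}$ has degree $q$ on every section. Choose a closed embedding $\caly\subset\mathbb V\times\p M$, where $\mathbb V$ is a vector bundle over $\p1$ containing $\caly_0$ and $\caly\to\p M$ is an immersion. Degrees of sections are measured in $\p M$.

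\begin{theorem}\label{sections}
The variety of sections of $\caly$ with given degree $e$ and given value $G$ at $\infty$ is negligible for $n$ large, uniformly in $W$, $e$ and $G$.
\end{theorem}

\begin{proof}
Choose homogeneous coordinates $s_a$ on $\p M$ so that $u=(s_1/s_0,\dots,s_q/s_0)$ is a chart centred at $G$ on the fibre of $\caly$. A \emph{quasi-section} consists of a section $b$ of $\mathbb V$ and a nonzero tuple $s$ of polynomials of degree $\le e$, such that $(b,[s])$ lies in $\caly$ for general $t$. Cancelling the common zeros of $s$, called \emph{defects}, gives a section. The quasi-sections with value $G$ at $\infty$ and with $s_0$ monic of degree $e$ form an affine variety $Q$. We are interested in its open subset $Q^\circ$ without defects.

We will find absolute constants $L_i$ such that the extension by zero of $\Q_{Q^\circ}$ satisfies $(P_{q-L_i,i})$ for every $i$. The theorem then follows from Lemma \ref{cut}(c). The question is local, so we work near a point $p_0\in Q$.

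\smallskip
\emph{Step 1: removing the obstructions.} Take a large disc $\Delta\subset\A^1$ that contains the zeros of $s_0$ and outside which $p_0$ stays well inside the chart $u$. For $\nu\gg0$, consider the tuples $(s_0,\dots,s_q)$ close to that of $p_0$, with $s_0$ monic of degree $e$ and $\deg s_a\le e+\nu$. Such a tuple defines a section of $\caly$ near $\partial\Delta$. Let $Q^+$ be the set of tuples for which $b$ and the remaining $s_a$ extend holomorphically to $\Delta$. It is analytic, being defined by the vanishing of Laurent coefficients. Near $p_0$, the variety $Q$ is cut out in $Q^+$ by the $q(\nu+1)$ equations expressing that $\deg s_a<e$ for $1\le a\le q$.

Each $p\in Q^+$ gives a map $\gamma_p:\Delta\to Y$, and so a sheaf $F_p$ of homological dimension $\le1$ on $\Delta\times\A^2$. Glue $\Delta\times Y$, by means of $u$, to a neighbourhood of the graph of $u\circ\gamma_p$ in $\calo(\nu\infty)^{q}$ over the outer disc. Then $\gamma_p$ becomes a section over $\p1$ with normal bundle $\mathcal T(\nu)$, where $\mathcal T$ is $\gamma_p^*T_Y$ glued to the trivial bundle by $du$. The degree of $\mathcal T$ is given by the winding number of the Jacobian of $u$ with respect to the symplectic volume. It therefore equals its value $q$ at $p_0$. Since $du$ embeds $\mathcal T$ in $\calo(2e)^q$, the degrees of the summands of $\mathcal T$ are bounded below, independently of $p$ and $\nu$.

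By Kodaira's theorem, for $\nu\gg0$ the sections near $\gamma_p$ form a manifold $\Theta$ of dimension $N=q+q(\nu+1)$. We may also assume that $\Theta$ maps submersively to the jets of any prescribed order at any prescribed number of points of $\Delta$. In particular, the locus $X^\circ\subset Q^+$ without defects is a manifold of dimension $N$. Let $X$ be the normalization of its closure, and let $\mathsf K$ be the extension by zero of $\Q_{X^\circ}$ to $X$. By Lemma \ref{cut}, it suffices to prove $(P_{N-L_i,i})$ for $\mathsf K$.

For $x\in\Delta\times\A^2$, let $\lambda(p,x)\le n$ be the colength at $x$ of $F_p|_{H'}$ in its double dual, where $H'$ is a general plane through $x$. It is also the length of $\inext^1(F_p,\calo)_x\otimes\calo_{H'}$.

\smallskip
\emph{Step 2: the points $p\in X\setminus X^\circ$ with $\lambda(p,x)=\lambda$ for some $x$ lie in a countable union of locally closed analytic sets of codimension at least $r\lambda+\sqrt\lambda-5$.}

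The map $p\mapsto\gamma_p$ has fibres of dimension $\le e$. The sections lying in the exceptional locus of $Y\to Y_0$ have arbitrarily large codimension in $\Theta$ for $\nu\gg0$, so we may ignore them. Over the other sections the fibres are finite, since a defect can occur only where $\gamma_p$ meets the exceptional locus. It is therefore enough to find codimension $r\lambda+\sqrt\lambda-2$ in $\Theta\times\Delta\times\A^2$.

The module $\mathcal N=\inext^1(F_p,\calo)_x$ has a minimal presentation with $g$ generators and $g+r$ relations. The map $\gamma_p^*T_Y\to t_*\inext^1(F_p,F_p)$ is onto, because $H^2(G'(-1))=0$ for any sheaf $G'$ on $\p2$ that is trivial along a line. By Step 1, the jet of the presentation matrix thus varies transversally to the orbits of row and column operations. So we may count conditions on jets of matrices.

Choose two general planes $v_1=0$ and $v_2=0$ through $x$, with directions in a fixed countable dense set. Put $a=|\mathcal N/(v_1,v_2)\mathcal N|\ge g$. On the first plane, the punctual quotients of $\calo^g$ of length $\lambda$ on which $v_2$ has $a$ Jordan blocks form a family of dimension $\le g\lambda-a$. Indeed, the nilpotent elements have codimension $a$ in the centralizer of $v_2$. Each quotient imposes $(g+r)\lambda$ linear conditions on the matrix. Hence the codimension is at least $r\lambda+a$.

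Now use both planes. The quotient $\mathcal N/(v_1\mathcal N\cap v_2\mathcal N)$ has length $2\lambda-a$ and depends on at most $2g\lambda$ parameters. Hence the codimension is also at least
$$(g+r)(2\lambda-a)-2g\lambda\ge2r\lambda-a(a+r).$$
One of these two bounds is at least $r\lambda+\sqrt\lambda-2$.

\smallskip
\emph{Step 3: for each $p\in X\setminus X^\circ$ there are a point $x$ and $r\lambda(p,x)+1$ holomorphic functions near $p$ that vanish at $p$ and have no common zero on $X^\circ$.}

Take a holomorphic disc in $X$ centred at $p$ and otherwise contained in $X^\circ$. The family of sheaves over it is defined away from the defect planes of the central fibre. It is also defined away from $\Lambda$, and hence outside a finite set. It has a coherent extension, obtained by resolving the meromorphic map to $Y$. So its direct image $\mathcal F$ across the finite set is coherent. It is flat over the disc, and its central fibre is a torsion free sheaf $E_0\subset F_p$ of finite colength. If $E_0$ were equal to $F_p$, the map to $Y$ would be holomorphic and $p$ would have no defect. Choose $x$ in the support of $F_p/E_0$.

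If $r=2$, let $\sigma$ be a general linear combination of the four ADHM sections above, and let $\Gamma$ be the union of $\Lambda$ and the zeros of $\sigma$. If $r=1$, put $\sigma=0$ and $\Gamma=\Lambda$. The set $\Gamma$ is closed in $X\times\Delta\times\A^2$, and its fibre $\Gamma_p$ meets the defect plane through $x$ in a finite set.

Choose coordinates $(v,w_1,w_2)$ at $x$ with $H'=\{v=0\}$ general. Take a small polydisc $\{|v|\le\epsilon,\ |w|\le\epsilon'\}$ in which $\Gamma_p$ avoids $|w|=\epsilon'$ and meets $H'$ and the defect planes only at $x$. For $p'$ near $p$, the sheaf $F_{p'}/\sigma$ is the ideal of a Cohen--Macaulay curve that is finite over the $v$-disc. This gives maps
$$f_{p'}:\{|v|\le\epsilon\}\to\operatorname{Hilb}^d(\A^2).$$
Near $|v|=\epsilon$ they depend continuously on $p'\in X$.

Choose projective coordinates $z_a$ on $\operatorname{Hilb}^d(\A^2)$ with $z_0\circ f_p\ne0$ on $|v|=\epsilon$. For $p'\in X^\circ$, let $\pi_{p'}(v)$ be the monic polynomial whose roots are the zeros of $z_0\circ f_{p'}$. Its degree is constant, since $X$ is normal and so $X^\circ$ is connected near $p$. The functions
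$$\phi_a(p',v)=\pi_{p'}(v)\,(z_a/z_0)(f_{p'}(v))$$
are holomorphic and have no common zero for $p'\in X^\circ$. They are bounded, by the maximum principle, so they extend to $X$.

All the $\phi_a(p,0)$ vanish. Otherwise the map to the Hilbert scheme would extend along our disc, and the flat limit of the curves would be Cohen--Macaulay at $x$. But this limit has ideal $E_0/\sigma$, which has finite nonzero colength in $F_p/\sigma$ at $x$.

Finally we bound the set of limits of $f_{p'}(0)$ as $p'\in X^\circ$ tends to $p$. Along any disc, restrict the family to $H'$ and take its direct image across the point $x$ of the central fibre. The new central fibre is a subsheaf $G_0\subset(F_p|_{H'})^\dd$, and the limit ideal is $G_0/\sigma$. Both this ideal and $(F_p|_{H'})/\sigma$ have colength $d$, so $G_0$ has colength $\lambda=\lambda(p,x)$. By the count in Step 2, the limit set has dimension $\le r\lambda$. Hence $r\lambda+1$ general linear combinations of the $\phi_a(\cdot,0)$ have the required properties.

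\smallskip
\emph{Step 4: induction on $i$.} We take $L_0=0$. Suppose that $\mathsf K$ satisfies $(P_{N-L_i,i})$. There is nothing to check on $X^\circ$, so let $S\subset X\setminus X^\circ$ be a component of the support of $\mathcal H^{-j}(\mathbb D\mathsf K)$, of codimension $c$. At a very general point $p\in S$, take $x$ as in Step 3 and put $\lambda=\lambda(p,x)$. Apply Lemma \ref{cut}(a) to a normal slice of $S$, and then Lemma \ref{cut}(b) to the functions of Step 3. We obtain
$$j-2\dim S\ge\min(c-L_i-r\lambda,\ i+1).$$
If $\lambda\ge(L_i+i+6)^2$, the right hand side equals $i+1$ by Step 2. Otherwise it is at least $\min(c-L_{i+1},i+1)$, where $L_{i+1}:=L_i+2(L_i+i+6)^2$. This proves $(P_{N-L_{i+1},i+1})$.
\end{proof}

A section of $\caly$ is a framed sheaf $E$ on $\widetilde{\mathbb P}$. Its image in $\caly_0$ records exactly the framed sheaf $F=E^\dd$ and the cycle $Z$ of $F/E$. Indeed, it does so over the generic point of $\p1$. An isomorphism between two such sheaves $F$ over that point has no poles, because a map of framed sheaves on a plane that vanishes on $\ell$ is zero. Every section of $\caly_0$ lifts to $\caly$, as one sees over the generic point, and its lifts form the set $\cald(F,Z)$.

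\begin{corollary}\label{uhl}
The variety $S$ of sections of $\caly_0$ with a given value at $\infty$ is negligible for $n$ large.
\end{corollary}

\begin{proof}
Take the quasi-sections of degree $e$ lying over $S$, and identify those that define the same section. This gives a space $U_e$, proper over $S$. It is stratified by the varieties of sections of degree $e'\le e$. Fixing the value at $\infty$ and using Theorem \ref{sections}, we see that $U_e$ is negligible, uniformly in $e$. The fibres of $\bigcup U_e\to S$ are the sets $\cald(F,Z)$, with the same arcs and a cofinal filtration. Now apply Lemmas \ref{vietoris} and \ref{acyclic}.
\end{proof}

For $r=1$, this concerns the variety $C(z)$ of 1-cycles that have no component in $H$ and cut $H$ in a given 0-cycle $z$; we choose $\ell$ disjoint from $z$. Let $\Chow_d$ be the variety of all effective 1-cycles of degree $d$ in $\p3$.

\begin{corollary}\label{chow}
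For $d$ large, the inclusion $\Sym^d\p2\subset\Chow_d$ of the cones with a fixed vertex induces an isomorphism on cohomology in degrees $<k$.
\end{corollary}

\begin{proof}
By Lawson's suspension theorem \cite{La}, the inclusion becomes a homotopy equivalence in the limit over $d$, taken by adding a line $\ell_0$ through the vertex. Assume $\ell_0\subset H$. The complement of $\Chow_{d-1}+\ell_0$ in $\Chow_d$ is stratified by products. One factor consists of the cycles of degree $d-j$ with no component in $H$, and it is negligible for $d-j$ large by Corollary \ref{uhl}. The other is $|\calo_H(j)|\setminus|\calo_H(j-1)|$, which is negligible for $j$ large. So the cohomology of $\Chow_d$ stabilizes, as does that of $\Sym^d\p2$.
\end{proof}

\section{Reflexive and locally free sheaves}\label{refl}

\subsection{Fixing the restriction to $H$}

Consider pairs $(F,Z)$, where $F$ is a rank 2 reflexive sheaf on $\p3$ with $c_1\in\{0,-1\}$ and $Z$ is an effective 1-cycle with no component in $H$. The \emph{type} of the pair is $(V,z)$, where
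$$V=(F|_H)^\dd,\qquad z=[V/(F|_H)]+Z\cdot H.$$
Put $n=c_2(V)+\deg z$. Let $a(V)$ be the largest degree of a line subsheaf of $V$. In this subsection $a(V)$ is bounded above. Then $\dim\Aut(V)$ is bounded. Choose a general line $\ell\subset H$. By the Grauert--M\"ulich theorem, $V|_\ell=\calo(\alpha)\oplus\calo(\alpha-\delta)$ with $\delta\ge0$ bounded.

We reduce to framed sheaves by an elementary transformation along $\delta D$. Write $\calo(i,j)$ for the line bundle on $D$ of degree $i$ on $\ell$ and $j$ on $\p1$, so that $\calo_D(-D)=\calo(-1,1)$. A \emph{rigidification} of a pair of type $(V,z)$ consists of:
\begin{itemize}
\item[(i)] an isomorphism $(F|_H)^\dd\simeq V$;
\item[(ii)] an invertible quotient of $F|_{\delta D}$ extending the projection $F|_D\to\calo(\alpha,0)$;
\item[(iii)] a framing along $D$ of $F^\flat(\delta-\alpha)$ by $W=\calo(\delta)\oplus\calo$, where $F^\flat\subset F$ is the kernel of this quotient on $\widetilde{\mathbb P}$.
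\end{itemize}
The data (ii) and (iii) are required to extend fixed choices on $H$, and (ii) is omitted if $\delta=0$. The successive obstructions to (ii) lie in $H^1(\calo(\delta-j,j-1))=0$, for $0<j<\delta$. The bundle $F^\flat(\delta-\alpha)|_D$ is an extension of $\calo$ by $\calo(0,\delta)$, and so it splits. Thus (ii) and (iii) vary in an affine space of bounded dimension.

The construction can be reversed. For a $W$-framed sheaf, the subbundle $\calo(0,\delta)$ extends uniquely from $D$ to $\delta D$, because $\calo(-j,j-\delta)$ has no $H^0$ or $H^1$ for $0<j<\delta$. This determines the inverse elementary transformation. The result restricts on $D$ to an extension of $\calo(\alpha,0)$ by $\calo(\alpha-\delta,0)$. Such an extension is pulled back from $\ell$, so the sheaf descends to $\p3$. Consequently, the rigidified pairs of type $(V,z)$ are the points of a variety $S(V,z)$ as in Corollary \ref{uhl}. The second Chern class on the planes differs from $n$ by a bounded amount.

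\begin{lemma}\label{forget}
Let $B$ be a space of isomorphism classes of pairs of type $(V,z)$, possibly with additional data. Suppose that its arcs are those induced by flat families of torsion free sheaves, and that the automorphism groups of its objects form a constant family of connected groups. Then forgetting the rigidification is a fibration over $B$, where rigidified pairs carry the topology of $S(V,z)$.
\end{lemma}

\begin{proof}
Given an arc in $S(V,z)$, lift its generic point to a section of $\caly$ and extend as in Step 3 above. This produces a flat family of torsion free sheaves inducing the arc. So the forgetful map is continuous.

Conversely, let $\mathcal F$ be a flat family over an arc, all of whose pairs have type $(V,z)$. Near $\ell$, the central fibre of $\mathcal F^\dd$ agrees with a vector bundle outside finitely many points. At such a point $x$, the module $H^2_x(\mathcal F^\dd)$ is finitely generated. The parameter of the arc acts surjectively on it, since a bundle on a threefold has no $H^2_x$. So this module vanishes, and $\mathcal F^\dd$ is locally free along $\ell$. Also, $(\mathcal F|_H)^\dd$ is a bundle with all fibres isomorphic to $V$, because $c_2$ is constant.

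The rigidifications therefore form a locally trivial bundle over the arc. Each section of this bundle defines an arc in $S(V,z)$, by Hartogs' theorem. The fibres are built from affine spaces and torsors under connected groups, so their cohomology has no monodromy.
\end{proof}

\begin{proposition}\label{framed}
The locus $R(V,z)\subset S(V,z)$ where $Z=0$ and $F$ is $\mu$-semistable is negligible for $n$ large.
\end{proposition}

\begin{proof}
The open set where $F$ is $\mu$-semistable is stratified by the products $R(V,z')\times C(z'')$ with $z'+z''=z$. By (N5) and Corollary \ref{uhl}, it suffices to prove that the unstable locus is negligible. There we have
$$0\to\calo(b)\to F\to I_C(c_1-b)\to0,\qquad\beta:=2b-c_1>0,\quad b\le a(V).$$
Fix $b$ and the cycle $\Gamma=[C]+Z$, which varies continuously along arcs and has degree $\ge n$.

By the Serre correspondence \cite[\S4]{H}, an element $\eta$ of
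$$H^1(\p3\setminus|\Gamma|,\calo(\beta))=\bigcup_CH^0(\omega_C(4+\beta))$$
defines a reflexive extension $F_\eta$. Here $C$ runs over the Cohen--Macaulay curves supported on $|\Gamma|$, and the curve $C_\eta$ of $F_\eta$ is defined by the annihilator of $\eta$. Let $\calv_\Gamma$ be the variety of those $\eta$ for which $[C_\eta]\le\Gamma$ and $(F_\eta,\Gamma-[C_\eta])$ is a pair of type $(V,z)$. Every such extension has automorphism group $H^0(\calo(\beta))$. By Lemma \ref{forget}, a $(\CC^*)^2$-bundle over our fibre is a fibration over $\calv_\Gamma$. So we must show that $\calv_\Gamma$ is negligible.

Adding a class $h\eta'$ does not change the restriction to $H$ of an extension of $I_C$. Hence it preserves the condition on the type, provided $C_{\eta'}\subset C_\eta$ at the generic points of curves in $H$. Note also that the 1-dimensional part of $C_\eta\cap H$ has degree at most $a(V)-b$.

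Suppose first that the reduced curve $|\Gamma|$ has large degree. Let $\Gamma'$ be the union of its components that are not in $H$. Then $\calv_\Gamma$ is invariant under translation by $hH^0(\omega_{\Gamma'}(3+\beta))$, which has dimension $\ge\deg\Gamma'$. So $\calv_\Gamma$ is negligible. From now on the degree of $|\Gamma|$ is bounded.

\smallskip
\emph{Claim: the locus where $C_\eta$ is a given curve $C$ is negligible for $\deg C$ large.} The cones over $|\Gamma|$ from two general points generate its ideal at the generic points. Hence, for the equation $f$ of one of them, the curve $C'=C_{f\eta}\subset C$ has large degree $d'$. Sections of $\omega_{C'}$ generate $\omega_C$ at no generic point. So our locus is invariant under $hH^0(\omega_{C'}(3+\beta))$, and it suffices to show that this vector space is large.

Let $\rho:C'\to\p1$ be a general linear projection. The generic fibre $A$ of $\rho_*\calo_{C'}$ is an algebra of dimension $d'$ over $\CC(\p1)$. Let $A_j\subset A$ be spanned by the summands of $\rho_*\calo_{C'}$ of degree $\ge j$. Then $A_iA_j\subset A_{i+j}$, the elements of $A_1$ are nilpotent, and $A$ is generated by two elements of $A_{-1}$. The section $f\eta$ defines a generically nondegenerate symmetric form on $\rho_*\calo_{C'}$ with values in $\calo(m)$, where $m=2+\beta+\deg f$. So $A_m$ is isotropic.

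Let $c$ be the codimension of $A_1$, and let $\mathfrak p=A_1A$. Then $A=M+\mathfrak p$, where $M$ is spanned by the monomials of degree $\le c$ in the two generators. Iterating this equality gives
$$\mathfrak p^j=\sum_{i\ge j}A_1^iM\subset A_{j-c}.$$
The ideal $\mathfrak p^j$ has codimension $\le(jc)^2$. Taking $j=c+m$, we find $d'\le2c^2(c+m)^2$, so $c$ is large. By duality, the sections of $\omega_{C'}(2)$ span a space of dimension $c$ over $\CC(\p1)$. Multiplication by $h$ lowers this dimension by at most $a(V)-b$. The claim follows.

\smallskip
Some component $C_1$ of $\Gamma$ has large multiplicity. If $C_1\subset H$, then every $C_\eta$ has large degree, and the claim finishes the proof. Otherwise, for every $j$, the variety $\calv_\Gamma$ is closed in $\calv_{\Gamma+jC_1}$, the latter being formed with the type $(V,z+jC_1\cdot H)$. The complement is negligible by the claim. The vector space $hH^1(\p3\setminus C_1,\calo(\beta-1))$ is infinite dimensional; choose a subspace $L$ of dimension $k$. For $j\gg0$, the set of $\eta$ with $\eta+L\subset\calv_{\Gamma+jC_1}$ contains $\calv_\Gamma$. It is closed in $\calv_{\Gamma+jC_1}$ and $L$-invariant. So in degrees $<k$ the restriction $H^*_c(\calv_{\Gamma+jC_1})\to H^*_c(\calv_\Gamma)$ is both bijective and zero.
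\end{proof}

\subsection{The space of stable reflexive sheaves}

Let $\calr_n$ be the set of stable rank 2 reflexive sheaves with $c_1=-1$ and $c_2\le n$. For $c\ll0$ it is the quotient of $\calm(-1;n;c)$ by the relation of having isomorphic double duals. This relation is closed, even between two different moduli schemes. Indeed, it says that both sheaves embed in a third stable sheaf with cokernels of dimension $\le1$, so it is the image of finitely many projective schemes built from relative Quot schemes. Thus $\calr_n$ is a compact space whose arcs are those induced by flat families of stable sheaves, and $\calr_{n-1}$ is closed in it.

\begin{theorem}\label{reflexive}
The space $\calr_n\setminus\calr_{n-1}$ is negligible for $n$ large.
\end{theorem}

\begin{proof}
Let $(V,z)$ be the type of $(F,0)$. Along an arc on which $c_2(V)$ is constant, the bundles $V$ form a flat family, so types can be fixed. The locus where $V$ is stable is negligible by Proposition \ref{framed} and Lemma \ref{forget}.

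Otherwise $F|_H$ has a unique torsion free rank 1 quotient of negative degree. Fix this degree $-a$, and let $F'(-1)\subset F$ be the kernel. Then $F'$ is $\mu$-semistable and reflexive, with $c_1=0$ and $c_2=n-a$. Let $(V',z')$ be the type of $(F',0)$. The sheaf $F$ is recovered from $F'$ by an elementary transformation. This transformation is given by a point of the set $\Sigma_a(V')\subset\mathbb PH^0(V'(a))$ of sections that vanish on no curve. Conversely, any such $F'$ and section give a stable $F$, since a section of $F$ would lie in $F'(-1)$. Both constructions can be carried out along arcs.

Let the size of $(V',a)$ be the largest $s\ge0$ with $h^0(V'(a-s))\ge s$. Multiplication by a linear form embeds $\mathbb PH^0(V'(a-1))$ in $\mathbb PH^0(V'(a))$. The complement is negligible for large size, and it is stratified by the products
$$\Sigma_{a-j}(V')\times\bigl(|\calo_H(j)|\setminus|\calo_H(j-1)|\bigr).$$
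By (N5), $\Sigma_a(V')$ is negligible for large size. The size is large if $a(V')$ is large. By Riemann--Roch it is also large if $n-a$ is bounded and $n$ is large.

In these two cases, stratify so that $F'$ is locally free and trivial along a fixed line. The framings along that line form a principal $PGL_2$-bundle. This bundle maps to the corresponding variety of sections of $\caly_0$, with fibres $\Sigma_a(V')$. So these loci are negligible.

In the remaining case, $a(V')$ is bounded above and $n-a$ is large. Fix $(V',z')$. By Lemma \ref{forget}, the product $R(V',z')\times\Sigma_a(V')$ is a fibration over the resulting locus. It is negligible by Proposition \ref{framed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundles}]
It suffices to show that $\calb(n)$ is negligible. For $[E]\in\calb(n)$, put $V=E|_H$ and $a=a(V)$.

Suppose that $a$ is large, and let $F'$ be the kernel of $E\to V/\calo(a)$. This is a stable reflexive sheaf, and we fix it. We have $(F'|_H)^\dd=\calo(a)\oplus\calo(-a-1)$, and the quotient of this bundle by $F'|_H$ is locally cyclic. The possible $E(-1)$ are the kernels of the surjections $F'\to\calo_H(a)$. Indeed, each such kernel is stable and reflexive with $c_3=0$, hence locally free \cite[2.6]{H}. Up to scalars, these surjections form the complement of finitely many affine hyperplanes in $H^0(\calo_H(2a+1))$. This is negligible by (N3).

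Suppose now that $a$ is bounded above, and fix $V$. The sections of $\caly$ over $S(V,0)$ correspond to reflexive sheaves. The condition $c_3=0$ for local freeness is open and closed among sections of a given degree. So the locally free locus of $S(V,0)$ is negligible by Theorem \ref{sections}. By Lemma \ref{forget}, it remains to treat its non-stable part.

This part consists of extensions as in Proposition \ref{framed}, with $b\ge0$ and $\eta$ nowhere vanishing. Fix $b$ and $C$. The set of admissible $\eta$ is invariant under translation by $hH^0(\omega_C(3+2b))=hH^0(\calo_C(-1))\eta$, since sections of $\calo_C(-1)$ are nilpotent. As $\rho_*\calo_C\simeq(\rho_*\calo_C)^\vee(2+2b)$, at least half of the summands of $\rho_*\calo_C$ have positive degree. The space of translations therefore has dimension at least $n/2-a$.
\end{proof}

\section{Cohomology of $\calm(-1;n;c)$}\label{final}

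\begin{proof}[Proof of Theorem \ref{main}]
All cohomology is taken in degrees $<k$. Put $\calm=\calm(-1;n;c)$, and let $\pi:\calm\to\calr_n$ be the double dual map. The fibre over $F$ is the Quot scheme $Q_F$ of quotients of degree $d=n-c_2(F)$ and Euler characteristic
$$\chi=(c_3(F)-c+3d)/2\ge Kn/2\ge K(d+1)/2.$$
Here we used $c_3(F)\ge0$ and $c_2(F)\ge1$. So Proposition \ref{fibre} applies to every fibre of $Q_F\to\Chow_d$.

We first show that $H^*(Q_F)=\mathbf A$ when $d\ge d_0$, where $d_0\ge k$ is a bound for Corollary \ref{chow}. By Leray--Hirsch, $H^*(Q_F)=\mathbf A_0[u_1,u_2]$, where $u_1,u_2\in H^*(\Chow_d)$ restrict to the two power sums on $\Sym^d\p2$. The same holds for the preimage $Q'\subset Q_F$ of $\Sym^d\p2$. These classes are of pure weight, so $H^*(Q')$ injects into the cohomology of any smooth projective variety mapping onto $Q'$ \cite[8.2.5]{De}. Choose such a variety on which the $d$ lines are ordered. There, $\ch_2$ of the universal quotient is the sum of the classes of the lines. Hence $\kappa_{2,2}=-u_1$ and $\kappa_{2,3}=-u_2$, as required.

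Next, $\pi^{-1}(\calr_j\setminus\calr_{j-1})$ maps properly to $(\calr_j\setminus\calr_{j-1})\times\Chow_{n-j}$, and the fibres have cohomology $\mathbf A_0$. By Leray--Hirsch and Theorem \ref{reflexive}, this locus is negligible for $j>n-d_0$. Putting $\calm'=\pi^{-1}(\calr_{n-d_0})$, we obtain
\begin{equation}\label{product}
H^*(\calm)=H^*(\calm')=H^*(\calr_{n-d_0})\otimes\mathbf A.
\end{equation}
Theorem \ref{reflexive} also gives $H^*(\calr_N)=H^*(\calr_{n-d_0})$ for all $N\ge n$. It remains to show that this ring is $\Q$.

For $m\gg0$, let $P\to\calm'$ be the projective bundle with fibres $\mathbb P(H^0(E(m))^{3})$, and let $\zeta$ be its hyperplane class. Let $P^\circ\subset P$ consist of the triples that generate $E(m)$ outside codimension 2. A triple outside $P^\circ$ fails to generate along each of $k+1$ general lines. These conditions are independent for $m\gg0$. So $H^*(P^\circ)=H^*(\calm')[\zeta]$, by (N6).

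Similarly, let $\Omega\subset\mathbb P(H^0(\calo(2m-1))^3)$ be the open set of coprime triples whose sheaf of syzygies is stable. It contains every triple that has no common zero on some smooth conic and has balanced syzygy bundle there. Using $k+1$ disjoint conics and (N6), we see that $H^*(\Omega)$ is generated by the hyperplane class.

Taking the syzygy sheaf twisted by $\calo(m-1)$ defines a map $\Omega\to\calr_N$ for $N\gg0$. It is continuous: along an arc, the kernel of the universal triple is a flat family, and its central fibre agrees with the syzygy sheaf outside codimension 2. Taking pairwise wedge products defines a map $P^\circ\to\Omega$, under which the hyperplane class pulls back to $2\zeta+\xi$. The composite $P^\circ\to\calr_N$ sends a triple of sections of $E(m)$ to $E^\dd$.

Let $\alpha\in H^j(\calr_N)$. Its pullback to $P^\circ$ lies in $H^*(\calm')$. It is also a rational multiple of $(2\zeta+\xi)^{j/2}$ if $j$ is even, and zero if $j$ is odd. Hence it vanishes for $j>0$ and is constant for $j=0$. Pullback is injective by (\ref{product}). So $H^*(\calr_N)=\Q$, and $H^*(\calm)=\mathbf A$ in degrees $<k$.
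\end{proof}

\end{document}
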